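\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate,tikz,bm}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\bi{\bm i}
\def\bj{\bm j}
\def\vp{\varphi}

\begin{document}

\title[The finite cut point criterion for GSCs]{A short proof of the finite cut point criterion for generalized Sierpi\'nski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{Primary 28A80; Secondary 54D05}

\keywords{Generalized Sierpi\'nski carpets, fractal squares, cut points, Hata graphs.}

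\begin{abstract}
    Ruan, Wang and Xiao proved that one Hata graph, whose level is an absolute constant, decides whether a non-fragile connected generalized Sierpi\'nski carpet has a cut point. We give a short self-contained proof of both directions of their theorem. The cut point is obtained as the fixed point of a similarity between two nested cells, and its construction needs no case analysis.
\end{abstract}

\maketitle

\section{Introduction}

A point $x$ of a connected space $X$ is a \emph{cut point} if its removal disconnects $X$. Such points are among the first things to look for when comparing two connected fractals. For instance, the absence of local cut points is part of Whyburn's description~\cite{Why58} of the standard Sierpi\'nski carpet. For self-similar sets, the work of Hata~\cite{Hat85} suggests studying these questions through the graphs that record which small copies of the set meet. Loridant, Luo, Sellami and Thuswaldner~\cite{LLST16} exhibited cut points of some self-affine tiles by partitioning these graphs recursively; see~\cite{ALT21} for further results on tiles.

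This note deals with the following class of sets. Fix an integer $N\geq 2$ and a set of digits $\D\subset\{0,\ldots,N-1\}^2$ with $1<|\D|<N^2$. The \emph{generalized Sierpi\'nski carpet} (GSC) $F=F(N,\D)$ is the non-empty compact subset of $Q=[0,1]^2$ determined by
\[
    F=\bigcup_{i\in\D}\vp_i(F), \quad\text{where } \vp_i(x)=\frac{x+i}{N}.
\]
For a word $\bi=i_1\cdots i_n\in\D^n$ we use the notation below.
\begin{enumerate}
    \item $\bi|_m=i_1\cdots i_m$ for $0\leq m\leq n$, and likewise for infinite words.
    \item $\vp_{\bi}=\vp_{i_1}\circ\cdots\circ\vp_{i_n}$, which is the identity if $n=0$.
    \item $F_{\bi}=\vp_{\bi}(F)$, called a \emph{cell} of level $n$.
    \item $E_{\bi}=\bigcup_{\bj\in\D^n\setminus\{\bi\}}F_{\bj}$, the union of the other cells of that level.
\end{enumerate}
The \emph{Hata graph} $\Gamma_n$ has vertex set $\D^n$, two distinct words being adjacent when their cells meet. It is connected whenever $F$ is.

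\begin{definition}[\cite{DLRWX}]
    For a finite connected graph $G$, let $\chi(G)$ be the largest $k\geq 1$ such that, for some vertex $v$, the graph $G-\{v\}$ has two connected components with at least $k$ vertices each. Put $\chi(G)=0$ if there is no such $k$.
\end{definition}

As in~\cite{DLRWX}, a connected GSC is \emph{fragile} if $\D$ has a partition $\D_1\cup\D_2$ for which $\bigcup_{i\in\D_1}F_i$ and $\bigcup_{i\in\D_2}F_i$ have exactly one common point. That point is a cut point, so only the non-fragile case is in question. In this case Dai, Luo, Ruan, Wang and Xiao~\cite[Theorem 1.11]{DLRWX} showed that a cut point exists exactly when $\chi(\Gamma_n)\geq|\D|^{n-1}$ for every $n\geq 2$. Ruan, Wang and Xiao~\cite[Theorem 1.3]{RWX} then proved that the single level $3^8+3$ decides the matter. We prove their theorem in the following form.

\begin{theorem}\label{thm:main}
    Let $F=F(N,\D)$ be a non-fragile connected GSC and let $M$ be any integer greater than $3^8$. Then $F$ has a cut point if and only if $\chi(\Gamma_M)\geq|\D|^{M-1}$.
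\end{theorem}

Our proof of the ``if'' part starts from the pigeonhole argument of~\cite{RWX}. A cut vertex $\bi$ of $\Gamma_M$ divides the other cells into two colors, and at two levels $p<q$ the cells $F_{\bi|_p}$ and $F_{\bi|_q}$ see the same colors around them. The proof in~\cite{RWX} then drops the prefix $\bi|_p$ and studies the powers of $\omega=i_{p+1}\cdots i_q$. It therefore has to show that the separation survives the loss of the prefix, which takes the case analyses of~\cite[Proposition 4.8 and Lemma 5.4]{RWX}. It returns from graphs to $F$ by way of~\cite[Proposition 4.5]{RWX} and the theorem of~\cite{DLRWX}.

We keep the prefix, as in the pumping lemma for finite automata~\cite{RS59}, and take the point with address $\bi|_p\,\omega\omega\cdots$. Nothing is recolored outside $F_{\bi|_p}$, so both colors survive automatically, and the two sides of the cut point can be written down explicitly. In this way Lemma~\ref{lem:color} and Section~\ref{sec:if} replace Sections 2--6 of~\cite{RWX}.

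The ``only if'' part is quoted in~\cite{RWX} from~\cite{DLRWX}. We prove it here too, so that no result of either paper is assumed. Ideas taken from them are credited where they occur, with the numbering of the arXiv versions.

The note is arranged as follows. Section~\ref{sec:pre} lists some elementary facts and states one geometric proposition. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the proposition in Section~\ref{sec:rings}.

\section{Preliminary observations on cells and Hata graphs}\label{sec:pre}

From now on $F$ is a connected GSC. Every cell is then compact and connected, and has more than one point. For $t\in\Z^2\setminus\{(0,0)\}$ we call
\[
    B_t=F\cap(F+t)
\]
a \emph{contact set}. The following facts are immediate from the definitions.
\begin{enumerate}
    \item[(F1)] $B_t$ is empty unless $t$ is one of the eight non-zero vectors in $\{-1,0,1\}^2$. For these, $B_t$ lies in $Q\cap(Q+t)$, which is a side or a corner of $Q$.
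    \item[(F2)] If $\bi\neq\bj$ have equal length, then $\vp_{\bi}^{-1}(F_{\bi}\cap F_{\bj})$ is a contact set. For $j,l\in\D$ and $s\in\Z^2$ with $l+Ns\neq j$, we have $F_j\cap(F_l+s)=\vp_j(B_{l+Ns-j})$.
    \item[(F3)] For $j\in\D$, a corner $z$ of $Q$ lies in $F_j$ if and only if $j=(N-1)z$. In that case $z$ is the fixed point of $\vp_j$.
    \item[(F4)] If $F$ is non-fragile, then $F_j\cap E_j$ has at least two points for every $j\in\D$.
\end{enumerate}

The first lemma expresses the condition on $\chi$ in terms of colorings. It corresponds to the description by essential cut vertices in~\cite[Lemma 4.4]{RWX}.

\begin{lemma}\label{lem:color}
    Let $n\geq 2$. Then $\chi(\Gamma_n)\geq|\D|^{n-1}$ if and only if there are a word $\bi=i_1\cdots i_n\in\D^n$ and a continuous map $f:E_{\bi}\to\{0,1\}$ that takes both values on $E_{i_1}$.
\end{lemma}
\begin{proof}
    Fix $\bi\in\D^n$. The cells are compact and connected, so a continuous map $E_{\bi}\to\{0,1\}$ amounts to a choice of one value for each component of $\Gamma_n-\{\bi\}$. For $j\in\D$, the $|\D|^{n-1}$ words beginning with $j$ span a connected subgraph of $\Gamma_n$, since $F_j$ is connected. Hence a component of $\Gamma_n-\{\bi\}$ has at least $|\D|^{n-1}$ vertices if it contains a word not beginning with $i_1$, and at most $|\D|^{n-1}-1$ vertices otherwise. Both conditions in the lemma thus say that, for some $\bi$, there are two components of the first kind.
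\end{proof}

The next statement is needed only for the ``only if'' part of Theorem~\ref{thm:main}. Its proof is given in Section~\ref{sec:rings}.

\begin{proposition}\label{prop:rings}
    Let $F$ be non-fragile and let $i,j,k\in\D$. If $E_i$ and $\vp_i(E_j)$ are disjoint, then both of them meet $\vp_{ij}(E_k)$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{From one Hata graph to a cut point}\label{sec:if}

Suppose that $M>3^8$ and $\chi(\Gamma_M)\geq|\D|^{M-1}$. Take $\bi\in\D^M$ and $f$ from Lemma~\ref{lem:color}. For $1\leq n\leq M$ and $c\in\{0,1\}$, put
\[
    A_{n,c}=E_{\bi|_n}\cap f^{-1}(c), \qquad T_{n,c}=\vp_{\bi|_n}^{-1}\big(A_{n,c}\cap F_{\bi|_n}\big).
\]
The sets $A_{n,c}$ are non-empty and increase with $n$. As cells are connected, $A_{n,c}$ is a union of level-$n$ cells other than $F_{\bi|_n}$. So by (F2), $T_{n,0}$ and $T_{n,1}$ are unions of contact sets, and they are disjoint. Each of the at most eight non-empty contact sets is contained in $T_{n,0}$, in $T_{n,1}$, or in neither, and this information determines both sets. Since $M>3^8$, there are $1\leq p<q\leq M$ with $(T_{p,0},T_{p,1})=(T_{q,0},T_{q,1})$.

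Write $A_c=A_{q,c}$, $K=F_{\bi|_p}$ and $g=\vp_{\bi|_q}\circ\vp_{\bi|_p}^{-1}$. Then $g$ is a contracting similarity with $g(K)=F_{\bi|_q}\subset K$, so the sets $g^k(K)$ decrease to its fixed point $x$. The compact sets $A_0$ and $A_1$ are disjoint, they cover $F\setminus g(K)$, and
\begin{equation}\label{eq:match}
    A_c\cap g(K)=\vp_{\bi|_q}(T_{q,c})=\vp_{\bi|_q}(T_{p,c})=g(A_{p,c}\cap K)\subset g(A_c).
\end{equation}
Define
\[
    X_c=\{x\}\cup A_c\cup\bigcup_{k\geq 1}g^k(A_c\cap K), \qquad c\in\{0,1\}.
\]
These subsets of $F$ are closed, because $g^k(K)$ shrinks to $x$. They cover $F$, because each point of $g(K)\setminus\{x\}$ lies in $g^k(K\setminus g(K))$ for some $k\geq 1$. The definition also gives
\begin{equation}\label{eq:inside}
    X_c\setminus A_c\subset g(K)\cap g(X_c).
\end{equation}

Let $Z=X_0\cap X_1$ and $z\in Z$. At least one of $A_0,A_1$ omits $z$, so $z\in g(K)$ by~\eqref{eq:inside}. It follows that $z\in g(X_c)$ for both values of $c$: use~\eqref{eq:match} if $z\in A_c$, and~\eqref{eq:inside} if not. As $g$ is injective, this shows $Z\subset g(Z)$. Hence the bounded set $Z$ has diameter zero, that is, $Z=\{x\}$.

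Thus $X_0\setminus\{x\}$ and $X_1\setminus\{x\}$ partition $F\setminus\{x\}$ into two relatively closed sets. Neither is empty, since each $X_c$ contains a cell. So $x$ is a cut point. \qed

\subsection{From a cut point to every Hata graph}\label{sec:onlyif}

Suppose that $F$ is non-fragile and has a cut point $x$. Choose a continuous surjection $f:F\setminus\{x\}\to\{0,1\}$, and call a set $Y\subset F$ \emph{mixed} if $f$ takes both values on $Y\setminus\{x\}$. A mixed cell contains $x$, as it is connected.

Every mixed cell $F_{\bj}$ has a mixed subcell $F_{\bj l}$ with $l\in\D$ (compare~\cite[Proposition 3.2]{DLRWX} and~\cite[Lemma 7.12]{RWX}). Otherwise the value of $f$ sorts these subcells into two non-empty groups whose unions can meet only at $x$. The unions do meet, since $F_{\bj}$ is connected, and applying $\vp_{\bj}^{-1}$ shows that $F$ is fragile. Starting from $F$, we therefore find an infinite word $\bi=i_1i_2\cdots$ such that every $F_{\bi|_m}$ is mixed. Put
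\[
    R_m=\vp_{\bi|_m}(E_{i_{m+1}}), \qquad m\geq 0.
\]
The cells $F_{\bi|_m}=R_m\cup F_{\bi|_{m+1}}$ shrink to $x$, so
\begin{equation}\label{eq:cover}
    F_{\bi|_m}\setminus\{x\}\subset R_m\cup R_{m+1}\cup\cdots.
\end{equation}
If $x\in R_m$ and $n>m$, then $x\in F_{\bj}$ for some $\bj\in\D^n$ that first differs from $\bi$ in position $m+1$. No point lies in more than four grid squares of the same level, so at most four indices $m$ have $x\in R_m$. Fix $m_0$ such that $x\notin R_m$ for all $m\geq m_0$.

We claim that $R_m$ is mixed for some $m\geq m_0$. If not, $f$ is constant on each of these sets. By Proposition~\ref{prop:rings}, applied to $i_{m+1},i_{m+2},i_{m+3}$, either $R_m$ meets $R_{m+1}$ or both of them meet $R_{m+2}$. So all the constants are equal. By~\eqref{eq:cover} the cell $F_{\bi|_{m_0}}$ is then not mixed, a contradiction.

Take $m$ as in the claim, let $n\geq 2$ and put $\bj=i_{m+1}\cdots i_{m+n}$. The set
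\[
    \vp_{\bi|_m}(E_{\bj})=R_m\cup\cdots\cup R_{m+n-1}
\]
omits $x$. Hence $f\circ\vp_{\bi|_m}$ is defined and continuous on $E_{\bj}$, and it takes both values on $E_{i_{m+1}}$. Lemma~\ref{lem:color} gives $\chi(\Gamma_n)\geq|\D|^{n-1}$ for every $n\geq 2$, in particular for $n=M$. \qed

\begin{remark}
    The proof gives a little more.
    \begin{enumerate}
        \item Section~\ref{sec:if} does not use non-fragility. It applies unchanged to connected attractors with $\D\subset\{0,\ldots,N-1\}^d$ and $|\D|>1$, once $8$ is replaced by $3^d-1$.
        \item Theorem~\ref{thm:main} holds for all $M>3^6=729$. Indeed, if $F$ omits a corner of $Q$, at most six contact sets are non-empty. If $F$ contains all four corners, match each side of $Q$ with its clockwise endpoint. The contact set of the side contains that of the endpoint, which leaves five possibilities for each matched pair. So $(T_{n,0},T_{n,1})$ takes at most $5^4<3^6$ values.
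        \item The cut point $x$ found in Section~\ref{sec:if} is rational. If $F$ is non-fragile, apply Section~\ref{sec:onlyif} to it. The points $\vp_{\bi|_m}^{-1}(x)\in Q$ are cut points with a common denominator, so two of them coincide. This recovers the observation in~\cite[Section 5]{RWX} that some cut point is fixed by $\vp_{\omega}$ for a non-empty word $\omega$.
    \end{enumerate}
\end{remark}

\section{Proof of Proposition~\ref{prop:rings}}\label{sec:rings}

We show that, up to symmetry, the hypothesis forces the arrangement in Figure~\ref{fig:rings}, from which both conclusions can be read. The same arrangement appears as Subcase 2.2 in~\cite[Section 6]{RWX}.

\begin{figure}[htbp]
    \centering
    \begin{tikzpicture}[scale=0.8, every node/.style={font=\scriptsize}]
        \foreach \px/\py in {0/0,2/0,2/1,1/4,2/4,4/4}
            {\filldraw[draw=black,fill=blue!20] (\px,\py) rectangle ++(1,1);}
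        \draw[thick] (0,0) rectangle (5,5);
        \draw[dashed] (1,-1) rectangle (2,0);
        \draw[dashed] (2,-1) rectangle (3,0);
        \node at (2.5,0.5) {$j$};
        \node at (2.5,1.5) {$j{+}e$};
        \node at (1.5,4.5) {$v$};
        \node at (2.5,4.5) {$u$};
        \node at (1.5,0.5) {$\times$};
        \node at (3.5,0.5) {$\times$};
    \end{tikzpicture}
    \caption{Shaded digits belong to $\D$ and crossed ones do not. The dashed squares contain $F_v-e$ and $F_u-e$.}
    \label{fig:rings}
\end{figure}

Let $S=\vp_i^{-1}(F_i\cap E_i)$. By (F2) and (F4), $S$ is a union of contact sets and has at least two points. By hypothesis $S\cap E_j=\varnothing$, so $S\subset F_j$. Pick $y\in S$ not fixed by $\vp_j$. By (F3), $y$ is not a corner of $Q$, and after a rotation we may assume that it lies in the open bottom side of $Q$. Write $e=(0,1)$ and $B=B_{-e}$. No other contact set meets that open side, so
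\[
    y\in B\subset S\subset F_j.
\]
If $F$ contained all four corners of $Q$, then $B$ would contain two of them, contrary to (F3). After a reflection in the vertical axis of $Q$, we may thus assume that $F$ omits $(1,0)$ or $(0,1)$. Then
\begin{equation}\label{eq:anti}
    B_{(1,-1)}=B_{(-1,1)}=\varnothing.
\end{equation}

Since $y\in F_j$, we have $j=(a,0)$ for some $a$. Put $u=(a,N-1)$ and $v=(a-1,N-1)$. By (F2),
\[
    B=\bigcup_{l\in\D}\big(F_j\cap(F_l-e)\big)=\bigcup_{l\in\D}\vp_j(B_{l-Ne-j}).
\]
By (F1) and~\eqref{eq:anti}, only two terms can be non-empty: $\vp_j(B)$, for $l=u$, and $\vp_j(B_{(-1,-1)})$, for $l=v$. We claim that both occur and are non-empty.

Without the second term we would have $B\subset\vp_j(B)$, and by iteration $y$ would be the fixed point of $\vp_j$. Hence $v\in\D$, so $a>0$, and $B_{(-1,-1)}=\{(0,0)\}$. By (F3), the latter means that $(0,0),(N-1,N-1)\in\D$. Now suppose that $u\notin\D$. Then $B$ is a single point and $0<a<N-1$. So $F_j$ meets the boundary of $Q$ only in the open bottom side, which gives $S=B$. This is impossible, as $S$ has at least two points, and the claim follows.

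Consequently $\vp_j^{-1}(B)=B\cup\{(0,0)\}$ meets the two different cells $F_j$ and $F_{(0,0)}$, at least one of which lies in $E_k$. So $B$ meets $\vp_j(E_k)$. Since $\vp_i(B)\subset E_i$, we conclude that $E_i$ meets $\vp_{ij}(E_k)$.

Next, $(a\pm1,0)\notin\D$. Otherwise, by (F2), $F_{(a-1,0)}$ would meet $F_v-e$ in a copy of $B$, or $F_{(a+1,0)}$ would meet $F_u-e$ in a copy of $B_{(-1,-1)}$. Either gives a point of the empty set $B\cap E_j$. In view of~\eqref{eq:anti}, the only other level-$1$ cells that can meet $F_j$ have the digits $j+e$ and $j+(1,1)$, and the latter meets it in at most one point. So (F4) forces $j+e\in\D$.

Finally, the claim shows that $F+e$ meets both $F_u$ and $F_v$, and hence meets $E_k$. Therefore $\vp_j(F+e)=F_{j+e}\subset E_j$ meets $\vp_j(E_k)$. Applying $\vp_i$, we conclude that $\vp_i(E_j)$ meets $\vp_{ij}(E_k)$. \qed

\end{document}
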